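\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{The bridge number of surface knots and exotic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K45; Secondary 57K40.}
\keywords{Bridge number, bridge trisection, exotic surface knot, roll spun knot}

\begin{abstract}
Sato and Tanaka showed that every integer $n\geq 4$ is the bridge number of
infinitely many surface knots in $S^4$. We prove that for $n\geq 8$, infinitely
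many such surface knots can be found in a single topological isotopy class,
namely that of a trivial non-orientable surface. The proof rests on small bridge
trisections of twist-roll spun knots. For $n\geq 20$, we also give explicit
exotic families whose bridge number is detected by kei colorings. As a
by-product, we show that the bridge number of 2-knots is not additive.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface link} we mean a closed smooth surface in $S^4$, orientable or
not. A connected one is a {\it surface knot}, and a sphere is a {\it 2-knot}. Two
surface links are {\it smoothly equivalent} if a diffeomorphism of $S^4$ carries
one to the other. Meier and Zupan \cite{MZ17} showed that any surface link $\mK$
can be cut into three trivial disk systems which meet pairwise in trivial tangles.
The least possible number of strands is the {\it bridge number} $b(\mK)$. They
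also showed that surface knots with $b(\mK)\leq 3$ are smoothly trivial.

Sato and Tanaka \cite{ST} proved that every $n\geq 4$ is the bridge number of
infinitely many surface knots. Their tool is the inequality
\begin{equation}\label{eq: ST}
b(\mK)\geq 3\log_{\# X}(\#\Col_X(\mK))-\chi(\mK),
\end{equation}
where $X$ is a finite kei and $\#\Col_X(\mK)$ is the number of $X$-colorings.
Joseph and Pongtanapaisan \cite{JP} obtained further examples from the meridional
rank, and Zhou \cite{Zhou} extended the theorem to other 4-manifolds. These
arguments use colorings and knot groups, which do not see the difference between
smooth and topological isotopy. On the other hand, a topological isotopy class can
contain infinitely many smooth classes \cite{FKV,Miy}. It is natural to ask whether
only finitely many of them remain once the bridge number is fixed. We show that
this fails for every bridge number from $8$ on.

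Let $P$ be the trivial $\R P^2$ with normal Euler number $2$, and write $h\mK$
for the connected sum of $h$ copies of $\mK$.

\begin{theorem}\label{thm: main}
For any integer $n\geq 8$, there exist an integer $h$ with $n-7\leq h\leq n-1$ and
infinitely many mutually smoothly inequivalent surface knots with bridge number
$n$, all of which are topologically isotopic to the trivial surface knot $hP$.
\end{theorem}

These surface knots all have group $\Z/2$, and the main task is to bound their
bridge numbers from above. Let $\mS_{m,l}(K)$ be the $m$-twist $l$-roll spun knot
of a classical knot $K$ \cite{Fox,Lit}, and let $b(K)$ be the classical bridge
number.

\begin{theorem}\label{thm: upper}
For any classical knot $K$ and any $m,l\in\Z$, we have
\[
b(\mS_{m,l}(K)\cs P)\leq 3b(K)-1.
\]
\end{theorem}

For $l=0$ this follows from \cite{MZ17}, and equality holds for the even twist spun
knots treated in \cite{ST}. The new point is that rolling costs nothing in the
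presence of $P$.

The surfaces to which we apply Theorem~\ref{thm: upper} are not new. They come from
Kuhrman's variant \cite{Kuh} of Miyazawa's exotic projective planes \cite{Miy}. The
next proposition is a direct consequence of \cite{Miy,KPT,Kuh,COP,Bar}, as we
explain in Section~\ref{sec: exotic}.

\begin{prop}\label{prop: exotic}
There are classical knots $K_1,K_2,\ldots$ with $b(K_j)\leq 3$ which have the
following property. For any 2-knot $\mS$ and any $h\geq 1$, the surface knots
$\mS_{0,1}(K_j)\cs\mS\cs hP$ are topologically isotopic to $\mS\cs hP$, and each
smooth equivalence class occurs for only finitely many $j$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $\mK_{j,h}=\mS_{0,1}(K_j)\cs hP$ for $h\geq1$. Theorem~\ref{thm: upper} and the
facts (c), (d) of Subsection~\ref{subsec: review} give
\[
b(\mK_{j,1})\leq 8,\qquad b(\mK_{j,h+1})\leq b(\mK_{j,h})+1,\qquad
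b(\mK_{j,h})\geq 3-\chi(\mK_{j,h})=h+1.
\]
Let $h_j$ be the least $h\geq1$ with $b(\mK_{j,h})\geq n$. By the third inequality,
$h_j$ exists and $h_j\leq n-1$. By the first two, $b(\mK_{j,h_j})=n$ and
$h_j\geq n-7$. Some value $h$ is taken by infinitely many $h_j$. Now apply
Proposition~\ref{prop: exotic} to this $h$ and the trivial 2-knot $\mS$.
\end{proof}

This proof does not tell us which $h$ and $j$ occur. We obtain explicit examples by
adding copies of the spun trefoil $\mR=\mS_{0,0}(T_{2,3})$, which make
\eqref{eq: ST} sharp.

\begin{theorem}\label{thm: exact}
Suppose that the group of $\mS_{m,l}(K)\cs P$ is $\Z/2$. Then for any
$k\geq 3b(K)-3$ and $h\geq 1$, we have
\[
b(\mS_{m,l}(K)\cs k\mR\cs hP)=3k+h+1.
\]
\end{theorem}

Any $n\geq 20$ can be written as $3k+h+1$ with $k\geq 6$ and $h\in\{1,2,3\}$. Then
{\it every} member of the infinite exotic family
$\{\mS_{0,1}(K_j)\cs k\mR\cs hP\}_j$ has bridge number $n$. The method behind
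Theorem~\ref{thm: exact} also shows that the formula
$b(\mK\cs\mK')=b(\mK)+b(\mK')-1$ fails for 2-knots; see
Proposition~\ref{prop: nonadditive}.

We do not know whether topologically trivial families as in
Theorem~\ref{thm: main} exist for $4\leq n\leq 7$. They cannot exist for $n\leq 3$.
All of our exotic examples are non-orientable.

\section{Bridge trisections of twist-roll spun knots}

This section is devoted to Theorem~\ref{thm: upper}. We first cut the surface into
four pieces, and then get rid of one of them.

\subsection{A review of bridge trisections}\label{subsec: review}
We write $I=[0,1]$ and $\pi(\mK)=\pi_1(S^4\setminus\mK)$, and we smooth corners
without comment. A {\it trivial disk system} $(X,\mD)$ is a 4-ball with properly
embedded disks obtained by pushing in disjoint disks from $\partial X$. A
{\it sector} is a trivial disk system together with a bridge splitting of its
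boundary link.

\begin{defi}[\cite{MZ17,AE}]
Let $k\in\{3,4\}$. A {\it $b$-bridge $k$-section} of $\mK$ is a decomposition of
$(S^4,\mK)$ into sectors $(X_i,\mD_i)$, $i\in\Z/k$, such that
\begin{enumerate}
\item $B_i=X_i\cap X_{i+1}$ is a 3-ball meeting $\mK$ in a trivial $b$-strand tangle,
\item $\partial X_i=B_{i-1}\cup B_i$ is the bridge splitting of the sector, and
\item the $B_i$ have a common boundary $\Sigma$, and $X_i\cap X_{i+2}=\Sigma$ if $k=4$.
\end{enumerate}
If $k=3$ and $\mD_i$ consists of $c_i$ disks, we speak of a
{\it $(b;c_1,c_2,c_3)$-bridge trisection}.
\end{defi}

The {\it split union} of bridge splittings is formed by taking the connected sum of
the 3-spheres, and of the bridge spheres, at points away from the links. We denote
by $O_1$ and $O_2$ the unique 1-bridge and 2-bridge splittings of the trivial knot.
We use the following facts from \cite{MZ17}.
\begin{itemize}
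\item[(a)] A trivial disk system is determined by its boundary, up to isotopy rel
boundary. Since diffeomorphisms of $S^3$ extend over $B^4$, any diffeomorphism
between the boundaries of two sectors extends over the sectors.
\item[(b)] A bridge splitting of a trivial link is a split union of bridge
splittings of its components.
\item[(c)] For a $(b;c_1,c_2,c_3)$-bridge trisection, $\chi(\mK)=c_1+c_2+c_3-b$, and
each map $\pi_1(X_i\setminus\mD_i)\to\pi(\mK)$ is onto.
\item[(d)] The connected sum of a $b$-bridge and a $b'$-bridge trisection, taken at
points of the surfaces on the central spheres, is a $(b+b'-1)$-bridge trisection.
The surface $P$ has a $(2;1,1,1)$-bridge trisection, and $\mS_{m,0}(K)$ has a
$(3\beta-2;\beta,\beta,\beta)$-bridge trisection, where $\beta=b(K)$.
\end{itemize}
We also use the following observation, which is seen by shrinking the gluing region
to a small neighborhood of a point.
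\begin{itemize}
\item[(e)] Two trivial tangles glued along a disk containing at most one end point
form a trivial tangle. Two trivial disk systems glued along a 3-ball, which misses
the disks or meets them in one unknotted arc, form a trivial disk system.
\end{itemize}

\subsection{Removing a sector}
We say that a sector is {\it elementary of type $s$} if its boundary is the split
union of $s$ copies of $O_2$ and any number of copies of $O_1$. The next lemma is a
bridge version of the passage from multisections to trisections due to Islambouli
and Naylor \cite{IN}. Related moves for surfaces appear in \cite{AE}.

\begin{lem}\label{lem: remove}
Suppose that $\mK$ has a $b$-bridge 4-section in which $X_3$ is elementary of type
$s$. Then $\mK$ has a $(b+s)$-bridge trisection with sectors $Y_1\supset X_1$,
$Y_2\supset X_2$ and $Y_3=X_4$. These inclusions induce bijections between the
disks and isomorphisms between the fundamental groups of the complements of $\mK$.
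\end{lem}

\begin{proof}
Near $\Sigma$, the pair $(S^4,\mK)$ is $(\Sigma,\mathbf p)\times\R^2$, where
$\mathbf p=\mK\cap\Sigma$, and the sectors correspond to the quadrants. Replace the
4-valent vertex in $\R^2$ by two trivalent vertices, so that $X_1\cap X_3$ becomes
$(\Sigma,\mathbf p)\times I$ and $X_2\cap X_4$ becomes empty. This does not change
the diffeomorphism types of the four disk systems or of the four tangles. Now
$\partial X_3=B_2\cup(\Sigma\times I)\cup B_3$.

We describe a model for $X_3$. Let $Q$ be the unit 3-ball and $Q'$ the concentric
ball of radius $1/2$. Consider the disk in $Q\times I$ which is the standard saddle
between the $0$-tangle and the $\infty$-tangle in $Q'\times I$, and is the product
of four radial arcs with $I$ elsewhere. This is a sector with boundary $O_2$. The
product of a trivial 1-strand tangle with $I$ is a sector with boundary $O_1$. Take
$s$ sectors of the first kind and $b-2s$ of the second, and join them along sets of
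the form $(\text{disk})\times I$ missing the surfaces. We get a sector $B\times I$,
where $B$ is a 3-ball. By (a), we may identify it with $X_3$ so that
$B_2=B\times\{0\}$, $B_3=B\times\{1\}$ and $\Sigma\times I=\partial B\times I$.

In each copy of $Q$, choose a small disk $\delta\subset\partial Q\cap\partial B$
around one of the four end points, and consider the 3-ball which is the union of
$Q'$ and the cone on $\delta$. Let $N$ be the union of these $s$ balls, and let $C$
be the closure of $B\setminus N$. Then $C$ is a 3-ball, and
$\mK\cap(C\times I)=\alpha\times I$ for a tangle $\alpha\subset C$. Each $C\cap Q$ is
the product of a disk with $[1/2,1]$ and contains three vertical arcs. So $\alpha$
is trivial by (e), and it has $3s+(b-2s)=b+s$ strands. Put
\[
Y_1=X_1\cup(N\times I),\qquad Y_2=X_2\cup(C\times I),\qquad Y_3=X_4.
\]
Each component of $N\times I$ contains one trivial disk, and is attached to $X_1$
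along the 3-ball $\delta\times I$, which contains one unknotted arc. The piece
$(C,\alpha)\times I$ is a collar attached to a part of $\partial X_2$. Hence the
$Y_i$ are trivial disk systems, and the inclusions have the stated properties.
Their intersections are
\begin{align*}
Y_2\cap Y_3&=C\times\{1\},\\
Y_3\cap Y_1&=B_4\cup(N\times\{1\}),\\
Y_1\cap Y_2&=B_1\cup(N\times\{0\})\cup(\partial C\times I),
\end{align*}
which are 3-balls with common boundary $\partial C\times\{1\}$. The first contains
$\alpha$. The second is obtained from a trivial $b$-strand tangle by attaching $s$
trivial 2-strand tangles, each along a disk with one end point. So it is a trivial
$(b+s)$-strand tangle by (e). The same holds for the third, since
$\partial C\times I$ is a collar in which $\mK$ is a product.
\end{proof}

\subsection{Rolling a perturbed knot}
We recall deform spinning \cite{Lit}. Let $V_p$ be a small ball around a point $p$
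of a classical knot $K$, and let $(B,K^\circ)$ be the complementary tangle. A
{\it deformation} is a diffeomorphism $f$ of $(S^3,K)$ which is the identity on
$V_p$. Let $\hat f$ be the self-map of $\partial(B\times I)$ which is $f$ on
$B\times\{1\}$ and the identity elsewhere. Gluing two copies of
$(B,K^\circ)\times I$ by $\hat f$ gives a 2-knot in $S^4$, which depends only on the
isotopy class of $f$ as a deformation.

Let $g_t$ be an isotopy of the pair $(S^3,K)$ from the identity to a deformation. A
normal direction at $p$ then traces a loop in the unit normal bundle of $K$, say $m$
meridians plus $l$ longitudes. The isotopy class of the deformation $g_1$ depends
only on $(m,l)$. Indeed, consider the diffeomorphisms of $(S^3,K)$ preserving both
orientations. Restriction to $V_p$ is a fibration on this group. Its fiber is the
group of deformations, and its base is homotopy equivalent to the unit normal
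bundle. We denote the class of $g_1$ by $f_{m,l}$, so that $(m,l)\mapsto f_{m,l}$ is
a homomorphism. Taking for $g_t$ a rotation of a thin tube around $K$, we see that
$f_{m,l}$ is Litherland's $\tau^m\rho^l$. The associated 2-knot is $\mS_{m,l}(K)$.

Now fix a $\beta$-bridge sphere $\Sigma$ of $K$. After pushing the bridges towards
$\Sigma$ along bridge disks, we may assume that $K$ lies in a collar
$\Sigma\times\R$ and is parametrized by
\[
\theta\mapsto(\gamma(\theta),u^*(\theta)),\qquad\theta\in S^1=\R/2\pi\Z.
\]
Here $\gamma$ is an immersion with only transverse double points, and $u^*$ has
exactly $2\beta$ zeros $\theta_1,\ldots,\theta_{2\beta}$ in cyclic order, all simple.
The two preimages $a,a'$ of each double point can be ordered so that
$u^*(a)>0>u^*(a')$. We call these preimages {\it crossing points}. Put
\[
\mathcal U=\{u\in C^\infty(S^1,\R)\mid u(a)>u(a')\text{ for all such pairs }(a,a')\}.
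\]
This set is convex, and $e_u=(\gamma,u)$ is an embedding for each $u\in\mathcal U$.

Choose $\varepsilon>0$ so that the $\theta_i$ and the crossing points are at mutual
distances greater than $4\varepsilon$. Let $u_0\in\mathcal U$ agree with $u^*$
outside $(\theta_1-3\varepsilon,\theta_1+3\varepsilon)$, and let its zeros in this
interval be $\theta_1$, $\theta_1+\varepsilon$ and $\theta_1+2\varepsilon$, all
simple. The knot $K'=e_{u_0}(S^1)$ is the {\it perturbation} of $K$ at
$q=e_{u^*}(\theta_1)$: a short arc through $q$ has been replaced by a planar zigzag.
We take $p=e_{u^*}(\theta_2)$ as the base point of both $K$ and $K'$.

It is well known that a perturbation can be slid along a knot. We observe that
sliding it around $\beta+1$ times performs one roll.

\begin{lem}\label{lem: roll}
For any $m,l\in\Z$, the class $f_{m,l}$ of $K'$ contains a deformation which
preserves $\Sigma$ and each of its sides.
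\end{lem}

\begin{proof}
We first move the $2\beta+2$ zeros of $u_0$ around $S^1$. The $i$-th {\it step}
starts with the set
$\{\theta_1,\ldots,\theta_{2\beta},\theta_i+\varepsilon,\theta_i+2\varepsilon\}$.
Translate the last two points forward to $\theta_{i+1}-2\varepsilon$ and
$\theta_{i+1}-\varepsilon$. Then translate these two points and the point at
$\theta_{i+1}$ forward by $2\varepsilon$. We arrive at the initial set of the next
step, and the displacements add up to twice the length of the arc from $\theta_i$ to
$\theta_{i+1}$. After $2\beta(\beta+1)$ steps, the set is back in its original
position and the displacements add up to $(2\beta+2)\cdot2\pi$. The points never
collide, so each of them has gone exactly once around $S^1$. Parametrize this motion
smoothly by $z_1(t),\ldots,z_{2\beta+2}(t)\in\R$, $t\in I$, with
$z_j(1)=z_j(0)+2\pi$. Then
\[
v_t(\theta)=\pm\prod_{j=1}^{2\beta+2}\sin\frac{\theta-z_j(t)}{2}
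\]
is a loop of functions on $S^1$ with simple zeros at the $z_j(t)$. We fix the sign
so that the smooth function $w_0=u_0/v_0$ is positive.

In the first half of a step, $v_t$ and $u^*$ have the same sign outside a closed
interval of length $\varepsilon$. In the second half, they have the same sign at
distance more than $2\varepsilon$ from $\theta_{i+1}$. Hence at each time, their
signs differ at no more than one crossing point. It follows that
$wv_t\in\mathcal U$ for some positive function $w$: it suffices to make $w$ large
enough at the partner of the exceptional crossing point. The condition
$wv_t\in\mathcal U$ is convex in $w$ and open in $t$. So a partition of unity in $t$
gives a smooth loop $w_t$ of positive functions, based at $w_0$, such that
$u_t=w_tv_t\in\mathcal U$ for all $t$.

All the knots $e_{u_t}(S^1)$ are transverse to $\Sigma$. Hence there is an ambient
isotopy $\varphi_t$ of $S^3$ with $\varphi_t(\Sigma)=\Sigma$ and
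$\varphi_t(K')=e_{u_t}(S^1)$ as sets. On the other hand, the loop of embeddings
$e_{u_t}$ is null-homotopic, since $\mathcal U$ is convex. By the parametrized
isotopy extension theorem, there is a {\it loop} $\psi_t$ of diffeomorphisms of
$S^3$, based at the identity, with $\psi_t\circ e_{u_0}=e_{u_t}$. Then
$g_t=\psi_t^{-1}\circ\varphi_t$ is an isotopy of the pair $(S^3,K')$, and
$g_1=\varphi_1$ preserves each side of $\Sigma$. If $z_j(0)=\theta_2$, then
$\varphi_t(p)=e_{u_t}(z_j(t))$. So $g_t(p)=e_{u_0}(z_j(t))$ goes once around $K'$.

Near $p$, the sphere $\Sigma$ and the knot $K'$ are a plane and a perpendicular line,
and $g_1$ preserves the orientations of both. After a further isotopy preserving
$\Sigma$, $K'$ and $p$, we may therefore assume that $g_1$ is the identity on $V_p$.
Then $g_1$ represents $f_{m_0,1}$ for some $m_0$. Next, rotate $V_p$ once about the
line, by an isotopy which is supported in a slightly larger ball and preserves the
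plane. Its end $g'$ represents $f_{1,0}$ and preserves each side of $\Sigma$. Now
$(g')^{m-lm_0}\circ g_1^{\,l}$ is the required deformation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: upper}}
By a {\it $b$-strand half} we mean a union of two sectors, with $b$-bridge
splittings on their boundaries, along one of their tangles. The two remaining
tangles give a bridge splitting of its boundary. Two halves glued by a
diffeomorphism of these splittings form a $b$-bridge 4-section. Decompositions of
this kind for twist spun knots are given in \cite{AE}.

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
We keep the notation above, with $\beta=b(K)$. The disk $\Sigma^\circ=\Sigma\cap B$
cuts $B$ into two balls $B_\pm$. Put $(W,D)=(B,K^\circ)\times I$ and
$W_\pm=B_\pm\times I$. Each $B_\pm$ contains $\beta-1$ bridges and one arc from
$\Sigma^\circ$ to $\partial B$. These $\beta$ trivial arcs are separated from one
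another by disjoint disks, each of which meets $\Sigma^\circ$ in one arc. Multiplying
by $I$, we see that $W_\pm$ is a sector with bridge sphere
$S=\partial(\Sigma^\circ\times I)$, whose boundary is the split union of $\beta-1$
copies of $O_2$ and one copy of $O_1$. Thus $(W,D)$ is a $(2\beta-1)$-strand half.

We use two 2-strand halves with boundary $O_2$. The half $E_0$ is the sector with
boundary $O_2$, with a collar of one of its two tangles regarded as a second sector.
So $E_0$ is a 4-ball with one trivial disk, and the boundary of its collar sector is
the split union of two copies of $O_1$. The half $E_1$ is obtained by deleting a
sector from the $(2;1,1,1)$-bridge trisection of $P$.

Let $V\subset B$ be a ball around $q$ in which the perturbation takes place. Capping
off $(V,K'\cap V,\Sigma\cap V)$ by a ball with one straight arc crossing an
equatorial disk gives $O_2$. Identify this $O_2$ with $\partial E_i$, and glue $E_i$
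to $(W,D)$ by identifying the cap with $V\times\{1\}$. We choose the identification
so that the collar sector of $E_0$ is attached to $W_+$. By (e), the result $H_i$ is
a $2\beta$-strand half. For both $i=0$ and $i=1$, its boundary is $\partial W$ with
bridge sphere $S$, where the knot is obtained from $\partial D$ by replacing $K$
with $K'$ in $B\times\{1\}$. The sector of $H_0$ containing $W_+$ is elementary of
type $\beta-1$, because its boundary is that of $W_+$ with one more split copy of
$O_1$.

Let $f$ be the representative of $f_{m,l}$ given by Lemma~\ref{lem: roll}. Then
$\hat f$ preserves the bridge splitting of $\partial H_i$. So
$H_0\cup_{\hat f}H_1$ has a $2\beta$-bridge 4-section, and by
Lemma~\ref{lem: remove} it has a $(3\beta-1)$-bridge trisection.

It remains to identify this surface. Since $E_0$ is a 4-ball with a trivial disk,
there is a diffeomorphism $H_0\to(W,D)$ which is the identity away from a
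neighborhood of $E_0$. On the boundary it is supported near $V\times\{1\}$ and
carries $K'$ to $K$. So it conjugates the class $f_{m,l}$ of $K'$ to that of $K$, and
$H_0\cup_{\hat f}H_0$ is $(S^4,\mS_{m,l}(K))$. The common boundary of $E_0$ and $E_1$
is a trivial knot. Hence replacing one copy of $E_0$ by $E_1$ amounts to taking the
connected sum with $E_1$ capped off by a trivial disk. This is $P$, provided that
$E_1$ is attached with the appropriate orientation. We can arrange that, because
$O_2$ has a reflection symmetry preserving the cap and both sides.
\end{proof}

\section{Connected sums with spun trefoils}\label{sec: trefoil}

By (d), a connected sum with $\mR$ raises the bridge number by at most $3$. In this
section, we show that $2$ suffices as long as the trisection has a redundant disk.

Let $\mT$ be a $(b;c_1,c_2,c_3)$-bridge trisection of a surface knot $\mK$. The group
$\pi_1(X_i\setminus\mD_i)\cong\pi_1(\partial X_i\setminus\partial\mD_i)$ is free of
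rank $c_i$. A {\it meridian basis} is a free basis consisting of one meridian of
each component.

\begin{defi}
Let $r_i$ be the least number such that some $r_i$ members of some meridian basis of
$\pi_1(X_i\setminus\mD_i)$ generate $\pi(\mK)$. By (c), we have $r_i\leq c_i$. The
{\it excess} of $\mT$ is $e(\mT)=\sum_i(c_i-r_i)$.
\end{defi}

\begin{lem}\label{lem: ball}
Let $L=L_1\cup\cdots\cup L_c$ be a trivial link with bridge sphere $\Sigma$, and let
$x_1,\ldots,x_c$ be a meridian basis of its group. Then there is a 3-ball $A$ with
$A\cap L=L_1$ such that $\partial A$ decomposes the bridge splitting as a split
union, and $\pi_1(S^3\setminus(A\cup L))$ is the subgroup generated by
$x_2,\ldots,x_c$.
\end{lem}

\begin{proof}
By (b), the $L_i$ lie in disjoint balls $A_i$, each meeting $\Sigma$ in a disk, which
exhibit the splitting as a split union. Take the base point in $\Sigma$ outside these
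balls. They determine a meridian basis $y_1,\ldots,y_c$, for which $A_1$ is as
required. We may assume that $y_i$ is conjugate to $x_i$. The automorphism
$y_i\mapsto x_i$ is then a product of automorphisms which conjugate one $y_i$ by one
$y_j^{\pm1}$ and fix the other generators \cite{McC}. Each of these is induced by a
diffeomorphism of $(S^3,L,\Sigma)$: shrink $A_i$ and slide it along a loop in
$\Sigma$ around one point of $L_j\cap\Sigma$. Let $A$ be the image of $A_1$ under the
corresponding composite.
\end{proof}

\begin{lem}\label{lem: tube}
If $e(\mT)>0$, then $\mK\cs\mR$ has a $(b+2)$-bridge trisection $\mT'$ with
$e(\mT')\geq e(\mT)-1$.
\end{lem}

\begin{proof}
We may assume that $r_1<c_1$. Put $c=c_1$, and take a meridian basis
$x_1,\ldots,x_c$ for $X_1$ whose last $r_1$ members generate $\pi(\mK)$. Let $U$ be a
small trivial 2-knot, in 1-bridge position around a point of $\Sigma\setminus\mK$.
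Then $\mK\cup U$ has a $(b+1)$-bridge trisection, and its group is
$\pi(\mK)*\langle z\rangle$, where $z$ is a meridian of $U$. Let $L$ be the link
$(\mK\cup U)\cap\partial X_1$. Apply Lemma~\ref{lem: ball} to $L$ and the basis
$x_1,\ldots,x_c,z$ to get a ball $A\supset L_1$. The loops in
$\Sigma\setminus(A\cup L)$ generate $\pi_1(\partial X_1\setminus(A\cup L))$, and
hence they generate $\pi(\mK\cup U)$.

The spun trefoil is obtained from the trivial link of two spheres by surgery along
one 1-handle. So $\mK\cs\mR$ is obtained from $\mK\cup U$ by surgery along a 1-handle
$H$ joining $\mK$ to $U$. Recall that homotopic cores of 1-handles are isotopic, and
that a core carries at most two 1-handles up to isotopy, which differ by a half
twist \cite{Boy,Kam}. We first move $H$ to a convenient position.

Let $\alpha=L\cap B_1$. Call a band attached to $\alpha$ in $B_1$ {\it simple} if
$B_1$, with $\alpha$ and the band, is diffeomorphic to the boundary sum of a trivial
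tangle and a ball containing two parallel arcs joined by a flat band. The disk
$\partial A\cap B_1$ cuts $\alpha$ into two trivial tangles. So there is a simple
band $\nu_0$ from $L_1$ to $U$ which crosses this disk exactly once. Write its core
as $\omega'\omega''$, divided at the disk. Since $\mK$ and $U$ are connected, the
core of $H$ is homotopic to $\omega'\lambda\omega''$ for some loop $\lambda$, which
we may take in $\Sigma\setminus(\operatorname{int}A\cup L)$. Shrink the half ball
$A\cap B_1$, slide it along $\Sigma$ following $\lambda^{-1}$, and restore it. This
gives a diffeomorphism of $(B_1,\alpha)$ which is the identity on $A\cap B_1$. The
image $\nu$ of $\nu_0$ is a simple band which crosses $\partial A$ exactly once, and
its core is homotopic to $\omega'\lambda\omega''$. A simple band remains simple after
a half twist, as one sees by turning over one of the two parallel arcs. Therefore we
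may assume that
\[
H=\nu\times[1/3,2/3]\subset B_1\times I,
\]
where $(B_1,\alpha)\times I$ is a collar of $B_1=B_1\times\{1\}$ in $X_1$, pinched
along $\Sigma$.

Perform the surgery, and cut $X_1$ along $B_1\times\{1/2\}$. The tangle at this level
is the result of the band move along $\nu$. Since $\nu$ is simple, this tangle is
trivial, and $B_1\times[1/2,1]$ is an elementary sector of type $1$.

Let $X_1'$ be the other piece. Its surface is the union of the trivial disk system
bounded by $L$ and the band $\nu$. We claim that this is a trivial disk system. The
knot $L_1$ bounds a disk $\Delta\subset A$. Since $\nu$ crosses $\partial A$ only
once, we can remove the intersections of $\nu$ with the interior of $\Delta$ by
tubing $\Delta$ along $\nu$ to parallel copies of $\partial A$. By (a), we may take
the disk bounded by $L_1$ to be $\Delta$, pushed in to the same depth as $\nu$, with
the other disks lying deeper. Then $\Delta\cup\nu$ is a finger attached to the disk of
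$U$, and we can retract it. This proves the claim. It also shows that
$x_2,\ldots,x_c,z$ is a meridian basis for $X_1'$.

Thus $\mK\cs\mR$ has a $(b+1)$-bridge 4-section with an elementary sector of type
$1$. Lemma~\ref{lem: remove} gives a $(b+2;c_1,c_2+1,c_3+1)$-bridge trisection
$\mT'$. The group $\pi(\mK\cs\mR)$ is a quotient of $\pi(\mK)*\langle z\rangle$. So
in each sector, it is generated by $z$ and the $r_i$ basis elements which generate
$\pi(\mK)$. Hence $\sum c_i$ has increased by $2$ and $\sum r_i$ by at most $3$.
\end{proof}

Theorem~\ref{thm: exact} will be deduced from the following statement about
arbitrary surface knots.

\begin{theorem}\label{thm: general}
If a surface knot $\mK$ has a $b$-bridge trisection $\mT$, then for any $k\geq0$,
\[
b(\mK\cs k\mR)\leq b+3k-\min\{k,e(\mT)\}.
\]
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem: tube} for the first $\min\{k,e(\mT)\}$ copies of $\mR$, and (d)
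for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: exact}]
By Theorem~\ref{thm: upper}, $\mK=\mS_{m,l}(K)\cs P$ has a $b$-bridge trisection
$\mT$ with $b\leq3b(K)-1$. Any meridian generates $\pi(\mK)=\Z/2$, so all $r_i$ are
$1$. As $\chi(\mK)=1$, fact (c) gives $e(\mT)=b-2\leq k$. By
Theorem~\ref{thm: general}, we have $b(\mK\cs k\mR)\leq 3k+2$. By (d), adding $h-1$
more copies of $P$ gives bridge number at most $3k+h+1$.

Conversely, $k\mR$ is the spun knot of the connected sum of $k$ trefoils, and it has
$3^{k+1}$ colorings by the dihedral kei of order $3$ \cite{ST}. Each of them extends
over the other summands by a single color. So \eqref{eq: ST} gives the lower bound
$3(k+1)-(2-h)=3k+h+1$.
\end{proof}

Joseph and Pongtanapaisan \cite{JP} showed that the meridional rank of 2-knots is not
additive. They left open, for orientable surfaces, the additivity of their version
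of the bridge number, which is the least number of local minima. We can now settle
this for both versions. The group calculation below is the one behind their
examples, and goes back to Kanenobu \cite{Kan}.

\begin{prop}\label{prop: nonadditive}
Each of the 2-knots $\mS_{2,0}(T_{2,3})$, $\mS_{3,0}(T_{2,3})$ and $\mR$ has bridge
number $4$ and needs two local minima. Their connected sum has bridge number at most
$9$ and has an embedding with three local minima. Additivity would give $10$ and
four, respectively.
\end{prop}

\begin{proof}
The three 2-knots have non-cyclic groups and $(4;2,2,2)$-bridge trisections. A
$(b;c_1,c_2,c_3)$-bridge trisection gives an embedding with $c_1$ local minima
\cite{MZ17}. Together with (c), this proves the first assertion.

Let $G_2$ and $G_3$ be the groups of the first two knots, and let $\mT$ be the
$(7;3,3,3)$-bridge trisection of their connected sum given by (d). Its first sector
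has a meridian basis $x,y,y'$ of coherently oriented meridians such that $x,y$
generate $G_2$ and $x,y'$ generate $G_3$. The $m$-th power of a meridian is central
in $G_m$, so $y^2=x^2$ and $(y')^3=x^3$. Choose a word $a$ in $x,y$ with
$y=axa^{-1}$ in $G_2$, and put $w=ay'a^{-1}$. Then $x,y,w$ is again a meridian basis,
and in the knot group we have $w^3=ax^3a^{-1}=y^3=yx^2$. So $x$ and $w$ generate, and
$r_1<c_1$. The proof of Lemma~\ref{lem: tube} now gives a $(9;3,4,4)$-bridge
trisection of the sum of all three.
\end{proof}

\section{Exotic families of roll spun knots}\label{sec: exotic}

Here we state the known results from which Proposition~\ref{prop: exotic} follows.
For a surface knot $\mK$, let $M(\mK)$ be the double cover of $S^4$ branched along
$\mK$. It has $b_1=0$. Suppose also that $b_2^+(M(\mK))=0$. Let
$\operatorname{RS}(\mK)$ be the set of isomorphism classes of Real spin$^c$
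structures $\fs$ on $M(\mK)$, with respect to the covering involution, such that
$c_1(\fs)^2$ is the signature of $M(\mK)$. This set is finite, because the
intersection form is definite and each spin$^c$ structure has at most one Real
structure when $b_1=0$ \cite[Section~2.1]{Miy}. For a 2-knot, it contains the Real
spin structure $\fs_0$. It is also non-empty for $P$, since $M(P)$ is
$\overline{\mathbb CP^2}$ with complex conjugation.

\begin{theorem}[{\cite{Miy}, \cite[Section~1.2]{Bar}}]\label{thm: degree}
Each $\fs\in\operatorname{RS}(\mK)$ has a degree $|\deg(\mK,\fs)|$, which is an odd
positive integer and is invariant under orientation preserving diffeomorphisms of
$S^4$. If $\fs\in\operatorname{RS}(\mK)$ and $\fs'\in\operatorname{RS}(\mK')$, then
$\fs\cs\fs'\in\operatorname{RS}(\mK\cs\mK')$ and
\[
|\deg(\mK\cs\mK',\fs\cs\fs')|=|\deg(\mK,\fs)|\cdot|\deg(\mK',\fs')|.
\]
\end{theorem}

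For $s\in\Z$, let $J_s$ be the Montesinos knot $K(2,3,|6s+1|)$, whose double branched
cover is the Brieskorn sphere $\Sigma(2,3,|6s+1|)$.

\begin{theorem}[{\cite[Theorems~1, 2 and Section~3.3]{Kuh}}]\label{thm: Kuhrman}
The surface knot $\mS_{0,1}(J_s)\cs P$ is topologically isotopic to $P$ for every $s$,
and the numbers $|\deg(\mS_{0,1}(J_s),\fs_0)|$ are unbounded.
\end{theorem}

The first assertion uses the unknotting theorem of Conway, Orson and Powell
\cite{COP}. The second combines Miyazawa's formula for roll spun knots \cite{Miy}
with the computation for Montesinos knots by Kang, Park and Taniguchi \cite{KPT}.

\begin{proof}[Proof of Proposition~\ref{prop: exotic}]
Choose $K_j$ among the $J_s$ so that $d_j=|\deg(\mS_{0,1}(K_j),\fs_0)|$ tends to
infinity. A Montesinos knot with at most three rational tangles has bridge number at
most $3$. Put $\mK_j=\mS_{0,1}(K_j)\cs\mS\cs hP$. This is the connected sum of
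$\mS_{0,1}(K_j)\cs P$ and $\mS\cs(h-1)P$. Connected sum is well defined on
topological isotopy classes of locally flat surfaces, by the uniqueness of normal
bundles \cite[Section~9.3]{FQ}. So Theorem~\ref{thm: Kuhrman} shows that $\mK_j$ is
topologically isotopic to $\mS\cs hP$.

Let $D(\mK_j)$ be the maximum of $|\deg(\mK_j,\fs)|$ over the finite set
$\operatorname{RS}(\mK_j)$. Since all degrees are at least $1$,
Theorem~\ref{thm: degree} gives $D(\mK_j)\geq d_j$. All $\mK_j$ have normal Euler
number $2h\neq0$, so any diffeomorphism of $S^4$ carrying one of them to another
preserves the orientation, and hence preserves $D$. As $D(\mK_j)$ tends to infinity,
each smooth equivalence class occurs for only finitely many $j$.
\end{proof}

\end{document}
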